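\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Ex}[Th]{Example}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\title{The Optimal Bound for Extension of $H^{\infty}$ from Complete
Intersections to Coverings of Projective Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a projective manifold of dimension $n\geq 2$ and
$C\subset M$ a reduced complete intersection of divisors from ample linear
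systems $|L_1|,\dots,|L_r|$, $r\leq n-1$. Assume that each
$(n+1)L_j-K_M$ is nef and big. We prove that on any covering $Y$ of $M$, every
bounded holomorphic function on the preimage of $C$ extends uniquely to a
bounded holomorphic function on $Y$, with the same norm. The constant $n+1$ is
optimal in every dimension and every codimension. This improves a theorem of
Brudnyi, in which $C$ is smooth and of sufficiently large degree. The proof
rests on a sharp Kodaira vanishing theorem for the bounded cohomology of $Y$.
\end{abstract}

\section{Introduction and Formulation of the Results.}

{\bf 1.1. The Extension Problem.}
Throughout, $M$ is a connected projective manifold of dimension $n\geq2$,
$\omega$ is a K\"ahler form on $M$, and $\pi:Y\to M$ is a connected unramified
covering. Objects lifted to $Y$ keep their names, and integrals are taken
against $\omega^n/n!$. Line bundles are written additively. The curvature of a
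hermitian line bundle $L$ is $\Theta_L=-\ddb\log|e|^2$, where $e$ is a local
holomorphic frame.

A {\em complete intersection of type} $(L_1,\dots,L_r)$ is a nonempty subscheme
$C\subset M$ of pure codimension $r$ defined by sections $s_j\in H^0(M,L_j)$.
For a reduced subvariety $C$ we put $X=\pi^{-1}(C)$ and consider the restriction
$$
\rho:H^\infty(Y)\longrightarrow H^\infty(X)
$$
between the algebras of bounded holomorphic functions.

Let $\cW(Y)$ be the set of smooth real functions $\phi$ on $Y$ such that $d\phi$
and $\ddb\phi$ are bounded and $e^{-\phi}$ is integrable. It contains the large
multiples of a smoothed distance function $\tau$. L\'arusson [L] proved an
extension theorem for the Bergman spaces with such weights and asked whether
bounded functions have bounded extensions. Brudnyi [B, Th.~1.3] gave the
following answer, in which $A$ is a certain constant with $A\tau\in\cW(Y)$.

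\begin{Th}[Brudnyi]\label{old}
Let $\pi$ be regular, and let $C$ be a smooth complete intersection of type
$(L,\dots,L)$ with $\dim C\geq1$. If $\Theta_L>0$ and
$\Theta_L\geq\ddb(A\tau)+\epsilon\omega$ for some $\epsilon>0$, then $\rho$ is an
isometric isomorphism.
\end{Th}

\noindent{\bf 1.2. Formulation of the Main Results.}
We replace this hypothesis by a numerical one, which depends neither on the
covering nor on the codimension.

\begin{Th}\label{main}
Let $1\leq r\leq n-1$, and let $L_1,\dots,L_r$ be ample line bundles such that each
$(n+1)L_j-K_M$ is nef and big. Then $\rho$ is an isometric isomorphism for every
reduced complete intersection $C$ of type $(L_1,\dots,L_r)$ and every covering
$Y$.
\end{Th}

\begin{Th}\label{sharp}
For every $n\geq2$ and $c>n+1$ there are a projective manifold $M$ covered by the
unit ball $\B\subset\mathbb C^n$ and an ample globally generated line bundle $L$
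on $M$, with $cL-K_M$ ample, such that $\rho:H^\infty(\B)\to H^\infty(X)$ is not
surjective for any nonempty subvariety $C$ contained in a divisor from $|L|$.
\end{Th}

By Bertini's theorem this applies to smooth complete intersections of every
codimension. So the constant $n+1$ cannot be increased for any pair $(n,r)$. We do
not decide the boundary case in which $(n+1)L_j-K_M$ is nef but not big.

Theorem \ref{main} cannot be obtained by cutting with one hypersurface at a time:
on a smooth member of $|L|$, adjunction replaces $(n+1)L-K_M$ by the restriction of
$(n-1)L-K_M$. We deduce it from the next two theorems.

\begin{Th}\label{weight}
Let $\pi$ be regular, and let $L$ be a $\mathbb Q$-line bundle with $\Theta_L>0$ such
that $(n+1)L-K_M$ is nef and big. Then
\begin{equation}\label{cond}
n\,\Theta_L\geq\ddb\phi+\epsilon\omega\qquad
\mbox{for some }\phi\in\cW(Y)\mbox{ and }\epsilon>0 .
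\end{equation}
\end{Th}

Let $\cF$ be a coherent sheaf on $M$. Denote by $\cF_b\subset\pi_*\pi^*\cF$ the
sheaf of those sections whose restrictions to the sheets over any small ball $V$
form a bounded subset of the Fr\'echet space $\cF(V)$. Set
$H^q_b(Y,\cF)=H^q(M,\cF_b)$; compare the $L^p$ cohomology of Campana and Demailly
[CD].

\begin{Th}\label{van}
Let $\pi$ be regular.
\begin{description}
\item[{\rm (a)}] Let $1\leq q\leq n-1$, and let $F$ be a hermitian line bundle on $M$
with $\Theta_F\geq\frac qn\,\ddb\phi+\epsilon\omega$ for some $\phi\in\cW(Y)$ and
$\epsilon>0$. Then $H^q_b(Y,-F)=0$.
\item[{\rm (b)}] If $1\leq r\leq n-1$ and each of $L_1,\dots,L_r$ has a metric
satisfying \eqref{cond}, then $\rho$ is an isometric isomorphism for every reduced
complete intersection of type $(L_1,\dots,L_r)$.
\end{description}
\end{Th}

Part (b) contains Theorem \ref{old} and divides its curvature requirement by $n$.

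\medskip
\noindent{\bf 1.3. Corollaries and Examples.}

\begin{Cor}
Let $M\subset\mathbb{CP}^N$, and let $C$ be a reduced complete intersection of $M$
with at most $n-1$ hypersurfaces, each of degree at least $\frac{\deg M}{n+1}-1$.
Then $\rho$ is an isometric isomorphism for every covering. In particular,
$H^\infty(X)$ and $H^\infty(Y)$ have homeomorphic maximal ideal spaces.
\end{Cor}

Indeed, let $H$ be the hyperplane class. Mumford's double point class
$(\deg M-n-2)H-K_M$ is globally generated [BM]. Hence $(n+1)dH-K_M$ is ample once
$(n+1)(d+1)\geq\deg M$. \qed

\begin{Cor}\label{kod}
Let $\pi$ be regular and $1\leq q\leq n-1$. If $F$ is ample and $(n+1)F-qK_M$ is nef
and big, then $H^q_b(Y,-F)=0$. The constant $n+1$ is optimal for each $q$.
\end{Cor}

The vanishing follows from Theorem \ref{weight} with $L=F/q$ and
Theorem \ref{van}(a). Optimality is proved at the end of Section 5.

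\begin{Ex}
{\rm Let $Y=\B$ and $\beta=-\ddb\log(1-|z|^2)$, so that $K_M$ has curvature
$(n+1)\beta$. The function $-a\log(1-|z|^2)$ lies in $\cW(\B)$ exactly when $a>n$.
The condition in [B, Example 1.5] reads $\Theta_L>n\beta$, whereas
Theorem \ref{van}(b) needs only $\Theta_L>\beta$. The examples of Section 5 show that
$\Theta_L>\nu\beta$ does not suffice for any $\nu<1$. So the factor $n$ in
\eqref{cond} is optimal too.}
\end{Ex}

\section{Auxiliary Results.}

In Sections 2--4 the covering is regular with group $G$, unless stated otherwise.
We fix $o\in Y$, denote metric balls by $B(y,s)$, and write
$Q(u)=i\partial u\wedge\db u$. The sign $\lesssim$ means inequality up to a constant
factor. A smooth real function on $Y$ is {\em tame} if each of its covariant
derivatives of positive order is bounded. A family is {\em uniformly tame} if the
bounds are common to all its members.

\begin{Lm}\label{sum}
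Let $(u_j)$ be a countable uniformly tame family with $\sum e^{u_j(o)}<\infty$. Then
$u=\log\sum e^{u_j}$ is tame. If all $u_j$ satisfy
$\kappa\,Q(u_j)\leq\ddb u_j+\gamma$, for a constant $\kappa\geq0$ and a
$(1,1)$-form $\gamma$, then so does $u$.
\end{Lm}
\pf Since $|\nabla^l e^{u_j}|\lesssim e^{u_j}$ for each $l$, the series converges
locally uniformly with all derivatives, and $u$ is tame. Put $p_j=e^{u_j-u}$. Then
$\sum p_j=1$ and $\partial u=\sum p_j\partial u_j$, so $Q(u)\leq\sum p_jQ(u_j)$.
Moreover,
$$
\ddb u=\sum p_j\,\ddb u_j+\sum p_jQ(u_j)-Q(u)\geq\sum p_j\,\ddb u_j .
$$
The assertion follows. \qed

For $g\in G$ put $|g|={\rm dist}(o,go)$. As $Y$ has at most exponential volume
growth, for a tame $u$ and a large $\Lambda$ the lemma applies to
$$
u^\#=\log\sum_{g\in G}e^{u\circ g-\Lambda|g|}.
$$
We have $u^\#\geq u$ and $|u^\#\circ g-u^\#|\leq\Lambda|g|$, and $e^{u^\#}$ is
integrable if $e^u$ is. Inequalities as in Lemma \ref{sum}, with $\gamma$ lifted
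from $M$, pass from $u$ to $u^\#$.

Give $K_M$ the metric induced by $\omega$ and call its curvature $\Theta_K$. We use
the H\"ormander--Demailly estimate in the following form.
\begin{description}
\item[(H)] Let $N$ be a hermitian line bundle on $M$ and $Z\subsetneq M$ an analytic
set. Let $\varphi$ be a function on $Y$, locally bounded above and smooth off
$\pi^{-1}(Z)$, with $\Omega:=\Theta_N-\Theta_K+\ddb\varphi>0$ there. If $\alpha$ is a
smooth $\db$-closed $N$-valued $(0,1)$-form with
$\int|\alpha|_\Omega^2e^{-\varphi}<\infty$, then $\alpha=\db v$ on $Y$ with
$\int|v|^2e^{-\varphi}\leq\int|\alpha|^2_\Omega e^{-\varphi}$.
\end{description}
This is [D1, Ch.~VIII, 6.1, 7.2 and 7.3], applied to $Y\setminus\pi^{-1}(Z)$, which
carries the lift of a complete K\"ahler metric of $M\setminus Z$.

A tame function $\varphi$ is {\em generating} for $N$ if for every $y\in Y$ there is
$\sigma_y\in H^0(Y,N)$ with
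\begin{equation}\label{gen}
|\sigma_y(y)|^2e^{-\varphi(y)}=1,\qquad
\int_Y|\sigma_y|^2e^{-\varphi}\lesssim1\quad\mbox{uniformly in }y .
\end{equation}
If $N$ is a high multiple of a positive bundle, then $0$ is generating. This is the
standard application of (H) with a weight that has the pole $n\log|z-y|^2$ and is
cut off in a chart around $y$. The constants are uniform because $M$ is compact.

The next lemma adapts the local regularization and gluing of [BK] and [D2].

\begin{Lm}\label{reg}
There is $A_0=A_0(M,\omega)$ with the following property. Fix $\eta\in(0,1)$ and
$s_0>0$. To every smooth $\tau$ on $Y$ with $Q(\tau)\leq\ddb\tau+\eta\omega$ one can
assign a function $\tilde\tau$, so that the family of all $\tilde\tau$ is uniformly
tame and
$$
\tau(y)\leq\tilde\tau(y)\leq\sup_{B(y,s_0)}\tau,\qquad
(1-\eta)Q(\tilde\tau)\leq\ddb\tilde\tau+A_0\eta\,\omega .
$$
\end{Lm}
\pf Take finitely many charts $\{|z|<2\}$ of $M$, each relatively compact in a larger
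chart, in which $\omega\leq\omega_0:=\ddb|z|^2$ and whose unit balls cover $M$. Lift
them to $Y$, together with smooth functions $\chi_\alpha\geq0$ supported in the unit
balls and satisfying $\sum\chi_\alpha^2=1$. In a chart put
$\tau^s(z)=\max_{|w|\leq s}\tau(z+w)$. We claim that for each fixed $R>1$,
\begin{equation}\label{doub}
\tau^{Rs}-\tau^s\to0\quad(s\to0),\qquad
\mbox{uniformly in $\tau$, in the chart and in $|z|\leq1$}.
\end{equation}
Let $|z_0|\leq1$ and $\psi=\tau/2+|z-z_0|^2$. For $|z-z_0|\leq1/2$,
$$
Q(\psi)\leq\tfrac12Q(\tau)+2|z-z_0|^2\omega_0\leq\ddb\psi ,
$$
so $-e^{-\psi}$ is plurisubharmonic there. Hence
$m(s)=\min_{|z-z_0|\leq s}e^{-\psi}$ is a positive concave function of
$\log\frac1{2s}\geq0$. This gives $m(s)/m(Rs)\leq\log(2s)/\log(2Rs)$ for small $s$,
and \eqref{doub} follows.

The hypothesis implies $\ddb e^{-\tau}\leq\eta e^{-\tau}\omega_0$. The same inequality
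holds for $e^{-\tau^{2s}}$ in the sense of distributions. Indeed, $\tau^{2s}$ is a
locally uniform limit of functions $P^{-1}\log\sum_je^{P\tau(z+w_j)}$, with $P>0$ and
finite sums, and the computation in Lemma \ref{sum} applies to these.

In the chart $\alpha$ define $e^{-\tau_\alpha}$ as the convolution of $e^{-\tau^{2s}}$
with a standard mollifier supported in $|w|\leq s$. Then
$$
\tau^s\leq\tau_\alpha\leq\tau^{3s},\qquad
Q(\tau_\alpha)\leq\ddb\tau_\alpha+\eta\,\omega_0 .
$$
The transition maps are uniformly bi-Lipschitz. By \eqref{doub} we can therefore fix
$s$, independent of $\tau$, such that $\tau^{3s}-\tau^s\leq1$ on the unit balls,
$|\tau_\alpha-\tau_\beta|\leq\eta$ on their overlaps, and
$\tau^{3s}(y)\leq\sup_{B(y,s_0)}\tau$. Differentiating the mollifier gives
$|\nabla^le^{-\tau_\alpha}|\lesssim s^{-l}e^{-\tau^s}\lesssim s^{-l}e^{-\tau_\alpha}$.
So the derivatives of $\tau_\alpha$ of each positive order are uniformly bounded.

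Now set
$$
\tilde\tau=\eta\log\sum_\alpha\chi_\alpha^2e^{\tau_\alpha/\eta}.
$$
These functions are uniformly tame. At each point $\tilde\tau$ lies between the least
and the greatest of the $\tau_\alpha$ with $\chi_\alpha\neq0$. The numbers
$p_\alpha=\chi_\alpha^2e^{(\tau_\alpha-\tilde\tau)/\eta}$ have sum $1$, and
$p_\alpha\leq e\chi_\alpha^2$. A term with $\chi_\alpha=0$ at the given point
contributes zero to the gradient and a nonnegative form to the Hessian. The
computation in Lemma \ref{sum}, applied to the other terms, gives
$$
\partial\tilde\tau=\sum p_\alpha\partial\tau_\alpha+O(\eta),\qquad
\ddb\tilde\tau\geq\sum p_\alpha\,\ddb\tau_\alpha-O(\eta)\,\omega ,
$$
with constants depending only on the $\chi_\alpha$. It remains to use the inequality
$(1-\eta)|a+b|^2\leq|a|^2+\eta^{-1}|b|^2$. \qed

The following function is the main tool of the paper. It has the properties of
$-\log(1-|z|^2)$ on the ball up to an arbitrarily small loss, yet it exists on every
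covering.

\begin{Prop}\label{green}
For all $a>n$ and $\epsilon>0$ there are a tame function $t$ and $\theta\in(0,1)$ with
$$
Q(t)\leq\theta\,(\ddb t+\epsilon\omega),\qquad\int_Ye^{-at}<\infty .
$$
\end{Prop}
\pf Fix $\eta\in(0,1)$ with $A_0\eta\leq\epsilon$ and $(1-\eta)^2a>n$. Take $N$ with
$\Theta_N>0$ for which $0$ is generating. Let $\mathcal H_k$ be the Hilbert space of
$L^2$ holomorphic sections of $N$ on $Y$ vanishing to order at least $k$ at $o$. For an
orthonormal basis $(\sigma_j)$ of $\mathcal H_k$ put
$$
b_k(y)=\sum_j|\sigma_j(y)|^2
=\sup\{|\sigma(y)|^2:\ \sigma\in\mathcal H_k,\ \|\sigma\|\leq1\}.
$$
Then $b_k\leq b_0\lesssim1$, and $b_0\geq2c_0$ for some $c_0>0$. Moreover,
$$
\int_Y(b_0-b_k)=\dim(\mathcal H_0/\mathcal H_k)\leq k^n .
$$
So the set $Z_k=\{b_k<c_0\}$ has volume at most $k^n/c_0$. By the Schwarz lemma there
is $s_0>0$ such that $b_k\lesssim e^{-k}$ on $B(o,s_0)$, uniformly in $k$.

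For $k\geq1$ put $h_k=A_1-\log(b_k+e^{-k})$. Then $\ddb h_k\leq\Theta_N$. Choose $A_1$,
independent of $k$, so large that $\Theta_N\leq\eta h_k\omega$ on $Y$ and $h_k\geq k$ on
$B(o,s_0)$. The functions $\tau_k=\log(k/h_k)$ satisfy
$$
Q(\tau_k)-\ddb\tau_k=h_k^{-1}\ddb h_k\leq\eta\omega,\qquad
\tau_k\leq0\ \mbox{ on }B(o,s_0).
$$
Also $\tau_k\geq-A_2$ on $Y$ and $\tau_k\geq\log k-A_2$ off $Z_k$, with $A_2$ independent
of $k$.

By Lemmas \ref{reg} and \ref{sum}, the function
$$
T=\log\sum_{j\geq1}j^{-2}\exp\tilde\tau_{2^j}
$$
is tame and satisfies $(1-\eta)Q(T)\leq\ddb T+\epsilon\omega$. It is bounded below, and
$T\geq j\log2-2\log j-A_2$ outside a set of volume at most $2^{jn}/c_0$. Hence $e^{-a'T}$
is integrable for every $a'>n$. Take $t=(1-\eta)^2T$ and $\theta=1-\eta$. \qed

\section{Proof of Theorem \ref{weight}.}

We may take $\omega=\Theta_L$. By Kodaira's lemma [La, Sect.~2.2] there is an effective
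divisor $E$ such that $(n+1)L-K_M-cE$ is ample for all small $c>0$. So there are
$\delta\in(0,1)$ and a function $\varphi_0=c\log|s_E|^2+(\mbox{smooth})$ on $M$ such that
$e^{-\varphi_0}$ is integrable and, with $\lambda=n+1-\delta$,
\begin{equation}\label{klt}
\lambda\omega-\Theta_K+\ddb\varphi_0\geq2\delta\omega\quad\mbox{off }E .
\end{equation}
Fix a line bundle $N=mL$, $m>\lambda$, for which $0$ is generating.

The estimate in the first lemma follows the method of Berndtsson and Charpentier [BC].

\begin{Lm}\label{peak}
Let $\varphi$ be generating for $N$, with
$\Theta_N-\Theta_K+\ddb(\varphi_0+\varphi)\geq2\delta\omega$ off $\pi^{-1}(E)$. Let $\psi$ be
tame, with $Q(\psi)\leq\theta(\ddb\psi+\delta\omega)$ for some $\theta\in(0,1)$. Then
$\varphi-\psi$ is generating.
\end{Lm}
\pf Fix $y$ and normalize $\varphi(y)=\psi(y)=0$. No constant below depends on $y$. Let
$\|v\|^2=\int|v|^2e^{-\varphi_0-\varphi}$. The function $e^{-\varphi_0}$ is integrable on $M$
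and bounded away from zero. By the mean value inequality, omitting it changes the norms
of holomorphic sections by bounded factors only.

Let $\sigma$ be the holomorphic section of least norm whose value at $y$ is a given unit
vector $e$. Then $\|\sigma\|\lesssim1$, and
$f(y)=\|\sigma\|^{-2}\langle f,\sigma\rangle\,e$ for every holomorphic $f$ of finite norm.
Take a cut-off function $0\leq\chi\leq1$, equal to $1$ on $B(y,1)$ and supported in
$B(y,2)$, with $|d\chi|\lesssim1$. Let $\sigma'$ be the orthogonal projection of
$\chi\sigma$ onto the holomorphic sections. By the mean value inequality,
$$
|\sigma'(y)|=\|\sigma\|^{-2}\langle\chi\sigma,\sigma\rangle\gtrsim1 .
$$
It remains to show that $\|ve^{\psi/2}\|\lesssim1$, where $v=\chi\sigma-\sigma'$.

The functions $\psi_k=-\log(e^{-\psi}+1/k)$ are bounded above and increase to $\psi$. With
$p=e^{\psi_k-\psi}\in(0,1)$ we have $\partial\psi_k=p\,\partial\psi$ and
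$$
\ddb\psi_k+\delta\omega\geq p\,(\ddb\psi+\delta\omega)-p(1-p)Q(\psi)
\geq\theta^{-1}Q(\psi_k).
$$
So for the weight $\varphi_0+\varphi+\psi_k$ the form $\Omega$ in (H) is at least
$\delta\omega+\theta^{-1}Q(\psi_k)$. As $\psi_k$ is bounded above, $ve^{\psi_k}$ is square
integrable for this weight and orthogonal to the holomorphic sections. It is therefore
the minimal solution of its own $\db$-equation, and (H) gives
$$
\|ve^{\psi_k/2}\|\leq\big\|\,|\db v+v\,\db\psi_k|_\Omega\,e^{\psi_k/2}\big\|
\leq\delta^{-1/2}\big\|\,|\db\chi|\,\sigma e^{\psi/2}\big\|
+\sqrt\theta\,\|ve^{\psi_k/2}\| .
$$
The first term on the right is $\lesssim1$. Absorb the second and let $k\to\infty$. \qed

The Neumann series in the next proof is the device known in the theory of weights as
Rubio de Francia's algorithm.

\begin{Lm}\label{harn}
If $\varphi$ is generating for $N$, there is a tame $v$ with $\Theta_N+\ddb v\geq0$ and
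$\int_Ye^{v-\varphi}<\infty$.
\end{Lm}
\pf Put $k_y=|\sigma_y|^2e^{-\varphi}$, with $\sigma_y$ as in \eqref{gen}. By the Cauchy
estimates there is $s\in(0,1)$ such that $k_y\geq1/2$ on $B(y,s)$ for all $y$. Let
$S\subset Y$ be a maximal $s$-separated set, and put $P_{xy}=\sup_{B(x,2)}k_y$ for
$x,y\in S$. The mean value inequality gives $\sum_xP_{xy}\leq A_3$ with $A_3$ independent of
$y$. Thus the matrix $P$ has norm at most $A_3$ on $\ell^1(S)$.

Take a strictly positive $c^0\in\ell^1(S)$ and put
$$
c=\sum_{l\geq0}(2A_3)^{-l}P^lc^0\in\ell^1(S),\qquad w=\sum_{y\in S}c_yk_y .
$$
Then $Pc\leq2A_3c$, and $w$ is integrable. Given $z\in Y$, choose $x\in S$ with
$z\in B(x,s)$. We get
$$
\sup_{B(z,1)}w\leq(Pc)_x\leq2A_3c_x\leq4A_3\,w(z).
$$
Hence $\Phi=we^\varphi=\sum c_y|\sigma_y|^2$ satisfies $\sup_{B(z,1)}\Phi\lesssim\Phi(z)$. Since
$\Phi$ is the squared norm of an $\ell^2$-valued holomorphic section of $N$, the Cauchy
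estimates give $|\nabla^l\Phi|\lesssim\Phi$ for each $l$. Take $v=\log\Phi$. \qed

Choose $b\in(\lambda,n+1)$, and then $a>n$ such that $ab/(a+1)<n$. Let $t$ be given by
Proposition \ref{green} for this $a$ and $\epsilon=\delta$.

Suppose that $u$ is tame and $\omega+\ddb u\geq0$. By \eqref{klt}, the curvature hypothesis
of Lemma \ref{peak} holds for $\varphi=su$ whenever $0\leq s\leq m-\lambda$. For a large integer
$J$, the function $\psi=-(m-\lambda)u/J$ satisfies the hypothesis on $\psi$ with
$\theta=1/2$. Starting from $\varphi=0$ and applying the lemma $J$ times, we see that
$(m-\lambda)u$ is generating. One more application shows that $(m-\lambda)u-t$ is
generating. Lemma \ref{harn} then gives a tame $u'=v/m$ with
$$
\omega+\ddb u'\geq0,\qquad\int_Ye^{mu'-(m-\lambda)u+t}<\infty .
$$

We iterate this step, as in the proofs of invariance of plurigenera by Siu and P\u aun
(see [P]). Put $u_0=0$, $u_{j+1}=u_j'$ and $\kappa=1-\lambda/m$. The functions
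$w_j=\exp(m(u_{j+1}-\kappa u_j)+t)$ are integrable. With $S_l=\sum_{j<l}\kappa^j$ we have
$$
\sum_{j<l}\kappa^{l-1-j}\log w_j=mu_l+S_l\,t .
$$
So for $b_l=m/S_l$ the function $e^{b_lu_l+t}$ is a weighted geometric mean of
$w_0,\dots,w_{l-1}$, and hence is integrable. Since $b_l\to\lambda$, we can fix $l$ with
$b_l<b$. Set $\phi=-\frac{ab_l}{a+1}u_l$. By H\"older's inequality,
$$
e^{-\phi}=\big(e^{b_lu_l+t}\big)^{a/(a+1)}\big(e^{-at}\big)^{1/(a+1)}
$$
is integrable. Finally $\ddb\phi\leq\frac{ab}{a+1}\Theta_L$, and $\frac{ab}{a+1}<n$. This
proves \eqref{cond}. \qed

\section{Proofs of Theorems \ref{van} and \ref{main}.}

{\bf 4.1. Vanishing with an Integrable Weight.}
Let $F$, $q$ and $\phi$ be as in Theorem \ref{van}(a), and put $k=n-q$.

We may assume that $\phi$ is tame, at the cost of decreasing $\epsilon$. Indeed, $d\phi$ and
$\Delta\phi$ are bounded, so $d\phi$ is uniformly H\"older continuous. The mollifications of
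$\phi$ in lifted charts therefore converge to $\phi$ uniformly in $C^1$. Gluing them by a
lifted partition of unity preserves the curvature inequality up to an arbitrarily small
error.

Next replace $\phi$ by $-(-\phi)^\#$. Since $\ddb\phi$ is bounded, there are $p\in(q/n,1)$ and
$\epsilon'>0$ with $\Theta_F-p\,\ddb\phi\geq2\epsilon'\omega$. The number $a=k/(1-p)$ exceeds
$n$. Take $t$ and $\theta$ from Proposition \ref{green}, applied with $a$ and $\epsilon'/k$, and
replace $t$ by $t^\#$. Then
$$
W=e^{-p\phi-kt}=(e^{-\phi})^p(e^{-at})^{1-p}
$$
is integrable, $\log W$ is tame, and
\begin{equation}\label{quasi}
|\log W\circ g-\log W|\lesssim|g|\qquad(g\in G).
\end{equation}

\begin{Lm}\label{df}
Let $\alpha$ be a $\db$-closed $(0,j)$-form with values in $-F$, where $0\leq j\leq q$, such that
$\int|\alpha|^2W<\infty$. If $j=0$, then $\alpha=0$. If $j\geq1$, then $\alpha=\db v$ with
$\int|v|^2W\lesssim\int|\alpha|^2W$.
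\end{Lm}
\pf This is an estimate of Donnelly--Fefferman type [DF]. The form
$$
\omega'=\Theta_F+\ddb(kt-p\phi)\geq\epsilon'\omega+k\theta^{-1}Q(t)
$$
is a K\"ahler metric equivalent to $\omega$, so it is complete. Also
$|\db t|^2_{\omega'}\leq\theta/k$. Multiply the metric of $-F$ by $e^{kt-p\phi}$, so that its
curvature becomes $-\omega'$. Take norms and adjoints with respect to this metric and
$\omega'$. For compactly supported smooth $(0,j)$-forms $\xi$, the
Bochner--Kodaira--Nakano inequality [D1, Ch.~VII] gives
$$
\|\db\xi\|^2+\|\db^*\xi\|^2\geq(n-j)\|\xi\|^2\geq k\|\xi\|^2 .
$$
Let $D=e^{-kt}\,\db\,e^{kt}=\db+k\,\db t\wedge$. Pointwise we have
$|\db t\wedge\xi|^2+|(\db t\wedge)^*\xi|^2=|\db t|^2|\xi|^2$. The triangle inequality yields
$$
\big(\|D\xi\|^2+\|D^*\xi\|^2\big)^{1/2}\geq\sqrt k\,(1-\sqrt\theta)\,\|\xi\| .
$$
As $\omega'$ is complete and $D-\db$ is bounded, this extends to the common domain of $D$ and
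$D^*$. By the usual Hilbert space argument [D1, Ch.~VIII, Sect.~1], the $L^2$ complex of $D$
is exact, with estimates, in degrees $0,\dots,q$. The map $\alpha\mapsto e^{-kt}\alpha$
identifies the $\db$-complex with weight $W$ with this complex, up to equivalence of
norms. \qed

\noindent{\bf 4.2. Proof of Theorem \ref{van}(a).}
Call a form on $Y$ {\em bounded} if its $L^2$ norms over unit balls are uniformly bounded.
Consider the sheaves on $M$ of $(-F)$-valued $(0,j)$-forms $\alpha$ such that $\alpha$ and
$\db\alpha$ have uniformly bounded $L^2$ norms on the sheets over small balls. By local
solvability of $\db$ with $L^2$ estimates, they form a fine resolution of $(-F)_b$. So we
must show that a bounded $\db$-closed $(0,q)$-form $\alpha$ has a bounded $\db$-primitive.

Choose an open relatively compact $U\subset Y$ and $\chi\in C_c^\infty(U)$ such that the
functions $\chi_g=\chi\circ g^{-1}$, $g\in G$, sum to $1$. Put $U_g=gU$ and
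$W_g=W\circ g^{-1}$. We use three facts, whose constants are independent of $g$ and $g'$.
\begin{description}
\item[{\rm (i)}] Lemma \ref{df} holds for each $W_g$, since $G$ preserves $\omega$ and the metric
of $F$.
\item[{\rm (ii)}] $\int|\alpha|^2W_g\lesssim1$, and $W_g\gtrsim1$ on $U_g$.
\item[{\rm (iii)}] If $U_g\cap U_{g'}\neq\emptyset$, then $W_g\lesssim W_{g'}$ on all of $Y$, by
\eqref{quasi}.
\end{description}
Let $\check\delta$ be the \v Cech differential of the nerve of $(U_g)$, with
$(\check\delta\alpha)_g=\alpha$. Put $v^{-1}=\alpha$. By (i)--(iii) we can solve successively
$$
\db v^l=\check\delta v^{l-1},\qquad l=0,\dots,q-1 .
$$
Here each component $v^l_{g_0\dots g_l}$ is a $(0,q-1-l)$-form on all of $Y$, with
$\int|v^l_{g_0\dots g_l}|^2W_{g_0}\lesssim1$. The right-hand sides are $\db$-closed because
$\db\alpha=0$ and $\check\delta^2=0$. The components of $\check\delta v^{q-1}$ are holomorphic
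sections of finite weighted norm, so they vanish by Lemma \ref{df}.

Now restrict each component to the corresponding intersection of the $U_g$. For an
$l$-cochain $z$ with $l\geq1$, put
$(\mathsf Hz)_{g_1\dots g_l}=\sum_g\chi_gz_{gg_1\dots g_l}$. Then $\check\delta\mathsf Hz=z$
whenever $\check\delta z=0$. Define
$$
z^{q-1}=v^{q-1},\qquad z^{l-1}=v^{l-1}-\db\,\mathsf Hz^l\quad(l=q-1,\dots,1).
$$
By descending induction, $\check\delta z^l=0$, $\db z^l=\check\delta v^{l-1}$, and the components
of $z^l$ have uniformly bounded $L^2$ norms. Thus $z^0$ is a globally defined bounded form
with $\db z^0=\alpha$. \qed

\noindent{\bf 4.3. Proof of Theorem \ref{van}(b).}
For $f\in H^\infty(Y)$, the function $x\mapsto\sup_{\pi^{-1}(x)}|f|$ is continuous and
plurisubharmonic on $M$, hence constant. Therefore
\begin{equation}\label{iso}
\sup_X|f|=\sup_Y|f|\qquad\mbox{for every nonempty }C\subset M ,
\end{equation}
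and only surjectivity remains.

The functor $\cF\mapsto\cF_b$ is exact. Indeed, over a ball $V$ a short exact sequence of
coherent sheaves gives a short exact sequence of Fr\'echet spaces. Bounded subsets of these
spaces are relatively compact, and compact sets lift under surjections of Fr\'echet spaces.
Since $C$ is reduced, the topology of $\cO_C(V)$ is that of compact convergence
[GR, Ch.~V, Sect.~6]. So $H_b^0(Y,\cO_C)=H^\infty(X)$, and likewise
$H_b^0(Y,\cO_M)=H^\infty(Y)$.

The ideal sheaf $\mathcal I$ of $C$ has the Koszul resolution
$$
0\to\mathcal E_r\to\dots\to\mathcal E_1\to\mathcal I\to0,\qquad
\mathcal E_q=\bigoplus_{j_1<\dots<j_q}\cO_M(-L_{j_1}-\dots-L_{j_q}).
$$
Let $\phi_j$ be the function in \eqref{cond} for $L_j$. By H\"older's inequality,
$\phi=(\phi_{j_1}+\dots+\phi_{j_q})/q$ lies in $\cW(Y)$. With this $\phi$, part (a) applies to
$F=L_{j_1}+\dots+L_{j_q}$. Hence $H^q_b(Y,\mathcal E_q)=0$ for $1\leq q\leq r$. Splitting the
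resolution into short exact sequences gives $H^1_b(Y,\mathcal I)=0$, so $\rho$ is onto. \qed

\noindent{\bf 4.4. Proof of Theorem \ref{main}.}
For regular coverings, combine Theorems \ref{weight} and \ref{van}(b). In general, let
$\tilde Y\to Y$ be the universal covering. Lift $f\in H^\infty(X)$ to the full preimage of $X$
and extend it to $\tilde f\in H^\infty(\tilde Y)$. The extension is unique, so it is invariant
under the deck group of $\tilde Y\to Y$ and descends to $Y$. The equality of norms follows
from \eqref{iso} on $\tilde Y$. \qed

\section{Proof of Theorem \ref{sharp}.}

Put $h=1-|z|^2$ and $\beta=-\ddb\log h$ on $\B$. Norms of forms refer to $\beta$. The
commensurator and the Albanese map are used below in the spirit of Eyssidieux [E] and of
Stover and Toledo [ST].

\begin{Lm}\label{pinch}
For all $\nu>\epsilon>0$ there are a projective manifold $M$ covered by $\B$ and a globally
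generated hermitian line bundle $L$ on $M$ with
$(\nu-\epsilon)\beta\leq\Theta_L\leq(\nu+\epsilon)\beta$.
\end{Lm}
\pf By Kazhdan [K] (see also [LP]), the group $\mathcal G=PU(n,1)$ contains a torsion-free
cocompact arithmetic lattice $\Gamma$ with $b_1(\Gamma)>0$. Its commensurator $\Gamma^c$ is dense
in $\mathcal G$. Let $\mathcal A$ be the Albanese variety of $\Gamma\backslash\B$, and
$\mathsf a:\B\to\mathcal A$ the lifted Albanese map. Choose an ample bundle $H$ on $\mathcal A$ with
translation invariant curvature. The form $\gamma=\mathsf a^*\Theta_H$ is semipositive and
nonzero.

Fix a unit tangent vector $\xi$ of $\B$. For $x\in\mathcal G$ let $f(x)$ be the ratio $\gamma/\beta$ on
the complex line spanned by $x_*\xi$. Then $f\in C(\Gamma\backslash\mathcal G)$ has positive mean.
Let $\mathcal K$ be the uniform closure of the set of left $\Gamma$-invariant convex combinations
of the functions $x\mapsto f(gx)$, $g\in\Gamma^c$. Its elements have the same mean as $f$, and they
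are equicontinuous under right translations. So $\mathcal K$ is compact and convex. It is stable
under the Hecke operators $T_g$, $g\in\Gamma^c$, where $T_gu(x)$ is the average of $u(g'x)$ over
$g'\in\Gamma\backslash\Gamma g\Gamma$.

Let $u\in\mathcal K$ have the least possible maximum, and suppose that $u$ is not constant. By
density of $\Gamma^c$ and compactness of $\Gamma\backslash\mathcal G$, there are finitely many
$g\in\Gamma^c$ such that at every point one of the functions $T_gu$ is less than $\max u$. Their
average then has a smaller maximum, which is impossible. So $\mathcal K$ contains a positive
constant. As $\mathcal G$ is transitive on unit tangent vectors, there are
$g_1,\dots,g_l\in\Gamma^c$ and positive rationals $c_j$ with
$$
(\nu-\epsilon)\beta\leq\sum c_j\,g_j^*\gamma\leq(\nu+\epsilon)\beta .
$$

Let $M'$ be the quotient of $\B$ by $\bigcap g_j^{-1}\Gamma g_j$, and let
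$\mathsf a':M'\to\mathcal A^l$ have components $\mathsf a\circ g_j$. Choose an integer $k$ such that all
$k^2c_j$ are integers $\geq2$. By Lefschetz's theorem, $H'=\sum k^2c_j\,{\rm pr}_j^*H$ is globally
generated on $\mathcal A^l$. Let $M$ be a component of
$\{(x,w)\in M'\times\mathcal A^l:\ \mathsf a'(x)=kw\}$, a finite unramified covering of $M'$. Let $L$
be the pullback of $H'$ under $(x,w)\mapsto w$. Multiplication by $k$ multiplies invariant
$2$-forms by $k^2$, so $\Theta_L=\sum c_j\,g_j^*\gamma$. \qed

\begin{Lm}\label{frame}
There is a constant $A_n$, depending only on $n$, such that the bundle $L$ of
Lemma \ref{pinch} has a holomorphic frame $e$ on $\B$ with
$h^{\nu+A_n\epsilon}\lesssim|e|^2\lesssim h^{\nu-A_n\epsilon}$.
\end{Lm}
\pf Since $\beta$ has pinched negative curvature, integration along geodesics from $0$ gives a
real $1$-form $\zeta$ with $d\zeta=\Theta_L-\nu\beta$ and $|\zeta|=O(\epsilon)$; see [G, 0.1.B]. The form
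$\zeta^{0,1}$ is $\db$-closed. By a theorem of Berndtsson [Be] (see [DLT, Th.~1.1]), every
$\db$-closed $(0,1)$-form $\alpha$ on $\B$ with $\sup|\alpha|<\infty$ equals $\db w$ for some $w$ with
$|w|\leq{\rm const}(n)\sup|\alpha|\,\log(2/h)$.

Apply this to $\zeta^{0,1}$ and put $\psi=2\,{\rm Im}\,w$. Then $\ddb\psi=\Theta_L-\nu\beta$, so the metric
$|\cdot|^2e^\psi h^{-\nu}$ is flat. A unit parallel frame $e$ for it satisfies
$|e|^2=h^\nu e^{-\psi}$ in the original metric. \qed

Fix $\nu$ with $(n+1)/c<\nu<1$. Take $\epsilon$ so small that $c(\nu-\epsilon)>n+1$ and
$\nu':=\nu+A_n\epsilon<1$. For $M$ and $L$ as in Lemma \ref{pinch}, both $L$ and $cL-K_M$ are ample.

Let a nonzero $s\in H^0(M,L)$ vanish on $C$. After an automorphism of $\B$ we may assume
$s(0)\neq0$. Write $s=Se$ with $e$ from Lemma \ref{frame}, and scale $s$ so that $S(0)=-1$. Then
$S|_X=0$ and $|S|\lesssim h^{-\nu'/2}$. The classical solution of Gleason's problem,
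$$
f_j(z)=\int_0^1\frac{\partial S}{\partial z_j}(\lambda z)\,d\lambda,\qquad j=1,\dots,n,
$$
satisfies $\sum z_jf_j=S+1$. Thus
\begin{equation}\label{cor}
\sum z_jf_j=1\quad\mbox{on }X .
\end{equation}

Let $\xi$ be a Euclidean unit vector orthogonal to $z$. On the disk
$\{\lambda z+w\xi:\ |w|^2\leq h(\lambda z)/2\}$ we have $h\geq h(\lambda z)/2\geq(1-\lambda)/2$. The Cauchy
estimate on this disk gives
$$
\Big|\sum\xi_jf_j(z)\Big|\lesssim\int_0^1(1-\lambda)^{-(1+\nu')/2}\,d\lambda<\infty ,
$$
uniformly in $z$ and $\xi$. On $X$ the remaining direction $z/|z|$ is controlled by \eqref{cor},
since $X$ avoids a neighbourhood of $0$. Hence every $f_j|_X$ belongs to $H^\infty(X)$.

We conclude as in [L, Th.~4.3]. If every $f_j|_X$ had an extension $\tilde f_j\in H^\infty(\B)$, then
\eqref{cor} and \eqref{iso} would give $\sum z_j\tilde f_j=1$ on $\B$. This is false at $0$. \qed

\noindent{\bf Optimality in Corollary \ref{kod}.}
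Given $c>n+1$, choose $\nu$ and $\epsilon$ with $c(\nu-\epsilon)>q(n+1)$ and
$q-1<\nu-A_n\epsilon<\nu+A_n\epsilon<q$. Let $F$ be the bundle of Lemma \ref{pinch}, with the frame $e$
of Lemma \ref{frame}. Then $cF-qK_M$ is ample. Since $|d\bar z_j|^2\leq h$, the $\db$-closed form
$e^{-1}\,d\bar z_1\wedge\dots\wedge d\bar z_q$ is bounded. Suppose that it has a $\db$-primitive
$e^{-1}v$ which is bounded in the sense of 4.2.

The closed form
$\Xi=dz_1\wedge\dots\wedge dz_n\wedge d\bar z_{q+1}\wedge\dots\wedge d\bar z_n$ satisfies
$|\Xi|^2\leq h^{2n+1-q}$. For small $\eta>0$ take a cut-off function $0\leq\chi_\eta\leq1$, equal to $1$
where $h\geq2\eta$ and to $0$ where $h\leq\eta$, with $|d\chi_\eta|\lesssim1$. The shell
$\{\eta\leq h\leq2\eta\}$ is covered by $O(\eta^{-n})$ unit balls of $\beta$. By Stokes' theorem,
$$
\Big|\int_\B\chi_\eta\,\db v\wedge\Xi\Big|=\Big|\int_\B\db\chi_\eta\wedge v\wedge\Xi\Big|
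\lesssim\eta^{(\nu-A_n\epsilon-q+1)/2}\to0\qquad(\eta\to0).
$$
But $\db v\wedge\Xi$ is a nonzero constant multiple of the Euclidean volume form. This
contradiction shows that $H^q_b(\B,-F)\neq0$. \qed

\end{document}
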